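\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\nc}{\newcommand}
\nc{\mc}{\mathcal}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb{C}}
\nc{\Z}{\mathbb{Z}}
\nc{\vac}{|0\rangle}
\nc{\ep}{\epsilon}
\nc{\pa}{\partial}
\nc{\wt}{\widetilde}
\nc{\Res}{\on{Res}}
\nc{\Spec}{\on{Spec}}
\nc{\Aut}{\on{Aut}}
\nc{\Der}{\on{Der}}
\nc{\Vect}{\on{Vect}}
\nc{\Lie}{\on{Lie}}
\nc{\Vir}{\on{Vir}}
\nc{\V}{\mc{V}}
\nc{\Y}{\mc{Y}}
\nc{\T}{\mc{T}}
\nc{\OO}{\mc{O}}
\nc{\g}{\mathfrak{g}}
\nc{\bp}{\mathbf{p}}
\nc{\bq}{\mathbf{q}}
\nc{\MM}{\mathbb{M}}
\nc{\MG}{\mathfrak{M}^{G}_{g,n}(\mathbf{m})}
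\nc{\MGhat}{\widehat{\mathfrak{M}}^{G}_{g,n}(\mathbf{m})}

\begin{document}

\title[Orbifold conformal blocks and vector fields]{Orbifold conformal blocks and vector fields on punctured $G$--covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Szczesny proved that the orbifold coinvariants of a vertex algebra with a finite group $G$ of automorphisms form a twisted $D$--module on the stack of pointed $G$--covers. He deduced this from an equivariant Virasoro uniformization theorem. We give short proofs of both results, independent of each other and of their untwisted versions. The $D$--module comes from one commutator identity on the punctured disk. Uniformization comes from one bijection between vector fields and Laurent series.
\end{abstract}

\maketitle

\section{Introduction}

A conformal field theory assigns a vector space to each pointed curve, and its stress tensor says how this space changes when the curve moves. In an orbifold theory the curve is replaced by a branched cover. Let $V$ be a conformal vertex algebra of central charge $c$, and let $G$ be a finite group of automorphisms of $V$. Take a $G$--cover $\pi: C \to X$ unramified outside $\bp=(p_1,\dots,p_n)$, points $q_i$ above the $p_i$, and modules $\MM=(M_1,\dots,M_n)$, with $M_i$ twisted by the monodromy $m_i$ at $q_i$. To these data Frenkel and Szczesny \cite{FS} attach a space of coinvariants
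\begin{equation} \label{coinv}
\mc{H}^G_V(C,X,\bp,\bq,\MM),
\end{equation}
whose dual is the space of orbifold conformal blocks.

The covers are parameterized by the stack $\MG$ of Jarvis, Kaufmann and Kimura \cite{JKK}. The main result of Szczesny's paper \cite{Sz} is that the spaces \eqref{coinv} are the fibers of a module over a sheaf of twisted differential operators on $\MG$, the twist depending only on $c$. It rests on his uniformization theorem \cite[Theorem 7.1]{Sz}: Laurent series vector fields act transitively on the stack $\MGhat$ of covers with formal coordinates. These two results are Theorems \ref{main} and \ref{unif} below.

The proof in \cite{Sz} follows the plan of \cite{FB}. An ind-group acts on $\MGhat$ by regluing disks, and transitivity is deduced from the classical uniformization theorem \cite{ADKP,BS,Kon,TUY}. One then builds a Lie algebroid of vertex operators on $\MGhat$, checks its invariance, splits the Virasoro extension over the stabilizers, and applies Beilinson--Bernstein localization. The same approach is taken for stable curves in \cite{DGT}, and for twisted affine algebras in \cite{DM}.

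We work instead with a family of covers over a base $S$, and with the vector fields $\xi$ on $X \setminus \bp$ that project to $S$. The cover is \'etale over $X\setminus \bp$, so $\xi$ lifts to it uniquely. In a coordinate $z$ at $p_i$ \emph{on the base curve} we have $\xi=\theta+f\pa_z$, with $\theta$ a vector field on $S$, and we put $D_\xi=\theta-\Res f\,Y(\omega,z)$. If $\Y(s)$ denotes the action of a section $s$ of the vertex algebra bundle tensored with one-forms, then an integration by parts gives
\begin{equation} \label{introkey}
[D_\xi,\Y(s)]=\Y(\Lie_\xi s).
\end{equation}
We use this identity three times. When $\xi$ moves only the coordinate, it shows that $\Y(s)$ is well defined, which is the transformation formula of Huang \cite{H} and \cite[Lemma 4.1]{FS}. For general $\xi$ and $s$, it shows that $D_\xi$ acts on coinvariants. When $s$ involves only the vacuum and the conformal vector, it produces the sheaf of twisted differential operators. The construction needs no uniformization, no localization functor, and no Lie bracket on sections of the vertex algebra bundle. Nor does it need a Schwarzian derivative or a projective structure.

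Uniformization is a statement about the same vector fields. Over $\MGhat$, the map
\[
\xi \longmapsto (\xi z_1,\dots,\xi z_n)
\]
is a bijection onto the space of $n$--tuples of Laurent series. The inverse map is the desired action, and the bracket relation, equivariance, transitivity and the stabilizers can all be read off from it. No ind-group appears, and the classical theorem is obtained as the case $G=1$.

Several of these ideas are known in other settings. The use of projectable vector fields goes back to Beilinson--Schechtman \cite{BS} and Beilinson--Feigin--Mazur \cite{BFM}. For affine Lie algebras the operators $D_\xi$ appear in \cite{TUY}, \cite[\S 7.4]{BK} and \cite{Lo}, and on covers in \cite{D,HK}. From Looijenga \cite[\S 2]{Lo} we take two devices: comparing coordinates through the horizontal and vertical parts of $\xi$, and realizing a central extension by operators in a faithful module. The closest work is that of Gui. He proves \eqref{introkey} for untwisted modules over analytic families and uses it to define connections (\cite[Chapters 2 and 3]{G1}, \cite[Theorem 14.11]{G2}; see \cite{GZ} for the curvature), taking Huang's formula as an input. What we add is the twisted form of \eqref{introkey}, the reduction of the whole construction on the stack to it, and the direct proof of equivariant uniformization.

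Apart from standard algebraic geometry, the proofs use only the commutation rules recalled in Section \ref{VOA} and the fact that $\MG$ is a smooth Deligne--Mumford stack. As in \cite{Sz}, all covers are smooth.

Sections \ref{VOA}, \ref{Covers} and \ref{Twists} recall twisted modules, covers and coordinate twists, and introduce the Lie derivative. Section \ref{Blocks} proves \eqref{introkey} and defines coinvariants. Uniformization is proved in Section \ref{Uniformization} and the $D$--module is constructed in Section \ref{Sheaves}; these two sections can be read in either order. Section \ref{Fixed} recovers the formula of \cite{Sz} for the connection when the base curve is fixed.

\section{Twisted modules and the Virasoro field} \label{VOA}

All rings are commutative $\C$--algebras, all derivations are $\C$--linear, and $\ep^2=0$. Let $V=\bigoplus_{k\geq 0}V_k$ be a conformal vertex algebra with vacuum $\vac$, conformal vector $\omega$ and central charge $c$ (see \cite{FB}). Automorphisms of $V$ are assumed to fix $\omega$. We impose no finiteness conditions.

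Let $\sigma$ be an automorphism with $\sigma^N=1$, and let $M$ be a $\sigma$--twisted module. Its vertex operators satisfy $Y(v,z)m\in M((z^{1/N}))$ and $Y(\vac,z)=\on{Id}$, and the coefficients of $Y(\omega,z)=\sum_{j\in\Z}L_jz^{-j-2}$ satisfy the Virasoro relations. We need two further standard rules \cite[\S 2]{FS}:
\begin{align}
Y(L_{-1}v,z)&=\pa_zY(v,z), \label{transl}\\
[L_j,Y(v,z)]&=\sum_{k\geq 0}\binom{j+1}{k}z^{j+1-k}\,Y(L_{k-1}v,z). \label{comm}
\end{align}

Let $R$ be a ring and put $t=z^{1/N}$. We write $\Res$ for the coefficient of $z^{-1}$ and a prime for $\pa_z=\frac1N t^{1-N}\pa_t$. For $h\in R((t))$, the expression $\Res hY(v,z)$ is an $R$--linear operator on $R\otimes M$. For $f\in R((z))$, put
\[
L(f)=\Res f\,Y(\omega,z).
\]
Multiply \eqref{comm} by $h$, take the residue, and integrate the term $k=0$ by parts using \eqref{transl}. The result is
\begin{multline} \label{smeared}
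[-L(f),\Res hY(v,z)]\\
=\Res\,(fh)'\,Y(v,z)-\sum_{k\geq 1}\Res \frac{f^{(k)}}{k!}\,h\,Y(L_{k-1}v,z).
\end{multline}
In the same notation, the Virasoro relations read
\begin{equation} \label{vir}
[L(f),L(\phi)]=-L(f\phi'-\phi f')+\frac{c}{12}\Res f'''\phi .
\end{equation}
Both formulas pass from monomials to Laurent series, because on a given vector the two series can be truncated one after the other.

Let $\Aut_N\OO$ be the group scheme whose $R$--points are the automorphisms
\[
t\mapsto\rho(t)=\sum_{k\geq 0}a_kt^{Nk+1},\qquad a_k\in R,\quad a_0\in R^\times,
\]
of $R[[t]]$, and let $\Aut\OO=\Aut_1\OO$. The Lie algebra of $\Aut_N\OO$ is $z\C[[z]]\pa_z$, and it acts on $M$ by $f\pa_z\mapsto -L(f)$.

\begin{definition}
The module $M$ is \emph{admissible} if this action is the differential of an algebraic action of $\Aut_N\OO$.
\end{definition}

This is the property of the admissible modules of \cite{FS,Sz} on which the definition of conformal blocks rests, and it is the only one we use. The module $V$ is admissible with $N=1$.

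\section{Pointed $G$--covers and their vector fields} \label{Covers}

\subsection{The stack}

Fix $g\geq 0$ and $n\geq 1$ with $2g-2+n>0$. Fix also $\mathbf{m}=(m_1,\dots,m_n)\in G^n$, and let $N_i$ be the order of $m_i$.

\begin{definition}
A \emph{pointed $G$--cover} over $S$ consists of
\begin{itemize}
\item a smooth projective family $X\to S$ of connected curves of genus $g$, with disjoint sections $p_1,\dots,p_n$;
\item a smooth projective family of curves $C\to S$ with a $G$--action and quotient map $\pi:C\to X$, which is a principal $G$--bundle over $X^\circ=X\setminus\bp$;
\item sections $q_i$ of $C$ above $p_i$, at which the monodromy is $m_i$.
\end{itemize}
Morphisms are cartesian diagrams respecting these data.
\end{definition}

By \cite{JKK}, pointed $G$--covers form a smooth Deligne--Mumford stack $\MG$. We write $C^\circ=\pi^{-1}(X^\circ)$.

A \emph{special coordinate} at $q_i$ is a formal coordinate $t_i$ along $q_i$ such that $z_i=t_i^{N_i}$ is a formal coordinate along $p_i$. Special coordinates form an $\Aut_{N_i}\OO$--torsor over $S$.

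Call a cover \emph{small} if $S=\Spec R$, special coordinates exist, and $\bp$ is the zero scheme of a function $x$ on an affine open set $U\subset X$ such that $x:U\to\mathbb{A}^1_S$ is \'etale. Every cover is small locally in the \'etale topology of $S$, so we consider only small covers. Since $\bp$ is relatively ample, $X^\circ=\Spec A$ and $C^\circ$ are affine.

\subsection{Projectable vector fields} \label{Projectable}

Let $Q$ be an $R$--algebra, and denote base change to $Q$ by a subscript. Put
\[
\T_Q=\{\text{derivations }\xi:A\to A_Q\text{ such that }\xi(R)\subset Q\}.
\]
The main case is $\T=\T_R$, the Lie algebra of vector fields on $X^\circ$ that project to $S$. We always write $\theta$ for $\xi|_R$, and call $\xi$ \emph{vertical} if $\theta=0$. Since $A$ is smooth over $R$, every derivation $R\to Q$ extends to $A$. This gives an exact sequence
\begin{equation} \label{lift}
0\to\Vect(X^\circ_Q/Q)\to\T_Q\to\Der(R,Q)\to 0 .
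\end{equation}

Each $\xi\in\T_Q$ has a unique continuous extension to the punctured disk at $p_i$. Indeed, consider $\theta+\xi(x)\pa_x:R((x))\to Q((x))$, with $\theta$ acting on coefficients. It agrees with $\xi$ on $R[x]$, hence on the \'etale $R[x]$--algebra $\OO(U\setminus\bp)$, whose image in $R((x))$ is dense.

Derivations also extend uniquely along the \'etale maps $C^\circ\to X^\circ$ and $R((z_i))\to R((t_i))$. By uniqueness, these extensions commute with $G$, with Laurent expansion and with brackets. We denote all of them by $\xi$. In any special coordinate,
\begin{equation} \label{local}
\xi=\theta+f_i\,\pa_{z_i}\quad\text{on }R((t_i)),\qquad f_i=\xi z_i\in Q((z_i)).
\end{equation}

\section{Twists and Lie derivatives} \label{Twists}

\subsection{Twisting a module}

Let $M$ be admissible. The special coordinates of the disk $R[[t]]$ are the series $\rho(t)$ with $\rho\in\Aut_N\OO(R)$. The \emph{twist} of $M$ is the $R$--module $\mc{M}$ which has, for each special coordinate $t$, a trivialization $R\otimes M\to\mc{M}$, $m\mapsto[m]_t$, subject to
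\[
[m]_{\rho(t)}=[\rho\cdot m]_t .
\]

A \emph{projectable field} on the punctured disk is a continuous derivation $\xi$ of $R((t))$ preserving $R$ and $R((z))$. Once $t$ is chosen, it can be written as $\xi=\theta+f\pa_z$, as in \eqref{local}. We define an operator on $\mc{M}\cong R\otimes M$ by
\[
D^t_\xi=\theta-L(f).
\]
It depends $R$--linearly on $\xi$, and $[D^t_\xi,r]=\theta(r)$ for $r\in R$.

\subsection{The bundle $\V$} \label{Bundle}

Let $B$ be either the ring of an affine open set in a smooth curve over $R$, or $R((t))$. Let $\Omega$ be its module of differentials over $R$; in the second case, differentials and derivations are understood to be continuous. Call $x\in B$ a \emph{coordinate} if $dx$ generates $\Omega$. Note that $z=t^N$ is a coordinate of $R((t))$.

The vertex algebra bundle $\V$ of \cite[Chapter 6]{FB} has a trivialization $B\otimes V\to\V$, $v\mapsto[v]_x$, for each coordinate $x$. Two trivializations are related by
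\begin{equation} \label{glue}
[v]_y=[\tau\cdot v]_x,\qquad \tau(u)=\sum_{k\geq 1}\frac{\pa_x^ky}{k!}\,u^k\in\Aut\OO(B).
\end{equation}
The same rule applies to both kinds of ring, so sections on a punctured curve have Laurent expansions.

Let $\Vir_c$ be the universal Virasoro vertex algebra, and let $W\subset\Vir_c$ be the span of $\vac$ and $\omega$. We have $L_0\omega=2\omega$, $L_2\omega=\frac c2\vac$, and $L_k\omega=0$ for the other $k>0$. Hence $W$ is stable under $\Aut\OO$ and defines a bundle $\mc{W}$, in which $[\omega]_y\equiv(\pa_xy)^{-2}[\omega]_x$ modulo the vacuum. So there is an exact sequence
\begin{equation} \label{symbol}
0\to\Omega\to\mc{W}\otimes\Omega\to\Omega^{-1}\to 0,\qquad h[\omega]_x\,dx\mapsto h\pa_x ,
\end{equation}
where the first map is multiplication by the vacuum. We call the second map the \emph{symbol}. The homomorphism $\Vir_c\to V$ induces a map $\mc{W}\to\V$, which we omit from the notation.

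\subsection{Lie derivatives}

\begin{lemma} \label{natural}
\begin{enumerate}
\item Let $\xi$ be a derivation of $B$ preserving $R$. Let $x$ be a coordinate and put $f=\xi x$. Then the operator on $\V\otimes\Omega$ given by
\begin{equation} \label{lie}
\Lie_\xi\big(h[v]_x\,dx\big)=(\xi h+h\,\pa_xf)[v]_x\,dx-\sum_{k\geq 1}\frac{\pa_x^kf}{k!}\,h\,[L_{k-1}v]_x\,dx
\end{equation}
does not depend on $x$.
\item If a projectable field $\xi$ on the punctured disk preserves $tR[[t]]$, then $D^t_\xi$ does not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism $\varphi=1+\ep\xi$ of $B[\ep]$ preserves $R[\ep]$, so $\varphi(\pa_x^ky)=\pa_{\varphi x}^k(\varphi y)$. The action of $\Aut\OO$ on $V$ is defined over $\C$. Therefore transport of structure,
\[
h[v]_x\,dx\mapsto\varphi(h)\,[v]_{\varphi x}\,d(\varphi x),
\]
respects \eqref{glue} and does not depend on $x$. For $y=\varphi x=x+\ep f$, the element $\tau$ of \eqref{glue} acts by $1-\ep\sum_{k\geq 1}\frac{1}{k!}(\pa_x^kf)L_{k-1}$. The coefficient of $\ep$ in the displayed map is thus \eqref{lie}.

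In case (2), $f=\xi z$ lies in $zR[[z]]$ and $\varphi$ permutes the special coordinates. For the same reason as before, the map $r[m]_t\mapsto\varphi(r)[m]_{\varphi t}$ does not depend on $t$. Since $[m]_{\varphi t}=[m-\ep L(f)m]_t$, its coefficient of $\ep$ is $D^t_\xi$.
\end{proof}

\section{Orbifold conformal blocks} \label{Blocks}

\subsection{The commutator identity}

Choose a special coordinate $t$. A section of $\V\otimes\Omega$ over $R((t))$ then acts on $\mc{M}\cong R\otimes M$ by
\begin{equation} \label{defY}
\Y^t\big(h[v]_z\,dz\big)=\Res h\,Y(v,z).
\end{equation}

\begin{proposition} \label{key}
For every projectable field $\xi$ and every section $s$,
\[
[D^t_\xi,\Y^t(s)]=\Y^t(\Lie_\xi s).
\]
\end{proposition}

\begin{proof}
Let $\xi=\theta+f\pa_z$ and $s=h[v]_z\,dz$. Then $[\theta,\Y^t(s)]=\Res\,(\theta h)Y(v,z)$. Add this to \eqref{smeared}. Since $\theta h+(fh)'=\xi h+hf'$, the sum is $\Y^t$ applied to \eqref{lie} with $x=z$.
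\end{proof}

\subsection{Change of coordinate}

\begin{corollary} \label{change}
Let $t$ and $\tilde t$ be special coordinates, with $N$th powers $z$ and $\tilde z$.
\begin{enumerate}
\item We have $\Y^{\tilde t}=\Y^t$. From now on this map is denoted by $\Y$.
\item The difference $D^{\tilde t}_\xi-D^t_\xi$ is an element of $R$ that depends only on $c$, $z$, $\tilde z$ and the action of $\xi$ on $R((z))$. It vanishes if $c=0$ or if $\xi z\in R[[z]]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\tilde t=a_0t+\cdots$. The series $t_\lambda=(1-\lambda)t+\lambda\tilde t$ is a special coordinate over the ring
\[
R_1=R[\lambda,(1-\lambda+\lambda a_0)^{-1}]\subset R[[\lambda]].
\]
Take $\xi=\pa_\lambda$, acting on the coefficients of $R_1((t))$. By Lemma \ref{natural}(2), $D^{t_\lambda}_\xi=D^t_\xi=\pa_\lambda$. If $s$ and $m\in\mc{M}$ are defined over $R$, then $\Lie_\xi s=0$, so Proposition \ref{key} in the coordinate $t_\lambda$ gives $\pa_\lambda(\Y^{t_\lambda}(s)m)=0$. The kernel of $\pa_\lambda$ on $R_1$ is $R$. Hence $\Y^{t_\lambda}(s)m$ takes the same value at $\lambda=0$ and $\lambda=1$.

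(2) Write $\xi=\theta+\nu$ with $\nu=f\pa_z$, using the coordinate $t$. By Lemma \ref{natural}(2), the first summand contributes nothing to the difference. By (1), the second contributes $\Y(\beta)$, where
\[
\beta=\nu(z)[\omega]_z\,dz-\nu(\tilde z)[\omega]_{\tilde z}\,d\tilde z
\]
is a section of $\mc{W}\otimes\Omega$ over $R((z))$. Both terms have symbol $\nu$. By \eqref{symbol}, $\beta$ is a one-form, and $\Y(\beta)$ is its residue. If $f\in R[[z]]$, then $\beta$ has no pole. If $c=0$, then $\C\omega$ is stable under $\Aut\OO$, so $\beta=0$.
\end{proof}

\subsection{Coinvariants} \label{Coinvariants}

Let $G$ act on $V$, and let $\MM=(M_1,\dots,M_n)$, where $M_i$ is $m_i$--twisted and admissible with $N=N_i$. Given a cover over $R$, let $\mc{M}_i$ be the twist of $M_i$ by the special coordinates at $q_i$. The group $G$ acts on the bundle $\V$ over $C^\circ$ by $\gamma(h[v]_x)=(\gamma h)[\gamma v]_{\gamma x}$. Put
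\[
F=\mc{M}_1\otimes_R\cdots\otimes_R\mc{M}_n,\qquad E=\Gamma(C^\circ,\V\otimes\Omega)^G .
\]
A section $s\in E$ acts on the $i$th factor of $F$ through its expansion at $q_i$. Let $\Y(s)$ be the sum of these $n$ operators.

\begin{definition}
The module of \emph{coinvariants} is $H=F/\Y(E)F$. For $R=\C$ it is the space $\mc{H}^G_V(C,X,\bp,\bq,\MM)$, and its dual is the space of \emph{orbifold conformal blocks}.
\end{definition}

\begin{remark}
This is the definition of \cite{FS} and \cite[\S 5]{Sz}. There the action of $E$ is factored through its quotient by total derivatives, which leaves the subspace $\Y(E)F$ unchanged. Also, $\mc{M}_i$ appears there as a module along the orbit of $q_i$, which is identified with its component at $q_i$.
\end{remark}

Since $C^\circ$ is affine and $G$--invariants form a direct summand, $E$ commutes with every base change $R\to Q$. The same is true of $F$ and $\Y$, and hence of the cokernel $H$ of $E\otimes_RF\to F$. In particular, the fibers of $H$ are the spaces \eqref{coinv}.

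\section{Virasoro uniformization for $G$--covers} \label{Uniformization}

Let $\MGhat$ be the stack of pointed $G$--covers with special coordinates $t_1,\dots,t_n$. Put
\[
K=\prod_i\Aut_{N_i}\OO,\qquad
\g=\bigoplus_i t_i\,\C((z_i))\,\pa_{t_i}=\bigoplus_i\C((z_i))\,\pa_{z_i}.
\]
Then $\MGhat$ is a $K$--torsor over $\MG$.

\begin{theorem} \label{unif}
There is a $K$--equivariant Lie algebra homomorphism $\alpha$ from $\g$ to the vector fields on $\MGhat$, which extends the differential of the $K$--action. It is transitive: $\g\,\widehat\otimes\,\OO$ maps onto the tangent sheaf, and $\g$ maps onto every tangent space. The stabilizer of a point is $\Vect(X^\circ)=\Vect(C^\circ)^G$.
\end{theorem}

Let $\Spec R_0\to\MG$ be an \'etale chart given by a small cover, and let $\Spec R\cong\Spec R_0\times K$ be its pullback to $\MGhat$. The cover $C$ over $R$ carries tautological coordinates $t_i$. The infinitesimal lifting property of the \'etale map $\Spec R\to\MGhat$ reads as follows.
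\begin{itemize}
\item[$(*)$] Let $Q$ be an $R$--algebra, and let $C'$ be a deformation of $C_Q$ over $Q[\ep]$, as a pointed $G$--cover with special coordinates. Then $C_Q\to C$ extends in exactly one way to a morphism $C'\to C$ of such objects.
\end{itemize}

\begin{lemma} \label{bijection}
For every $R$--algebra $Q$, the map
\[
\T_Q\to\bigoplus_iQ((z_i)),\qquad \xi\mapsto(\xi z_1,\dots,\xi z_n),
\]
is bijective.
\end{lemma}

\begin{proof}
Suppose that $\xi z_i=0$ for all $i$. By \eqref{local}, $\xi$ acts on $R((t_i))$ through the coefficients. So it has no pole along $q_i$, and by $G$--invariance it has no pole anywhere on $C$. Thus $a\mapsto a+\ep\,\xi a$ defines a morphism from the trivial deformation $C_Q[\ep]$ to $C$ which respects $G$, the $q_i$ and the $t_i$. The uniqueness in $(*)$ gives $\xi=0$.

Now let $(f_i)$ be given. Since $U$ is affine, there is a vertical vector field $\nu$ on $U_Q\setminus\bp$ such that
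\[
b_i=f_i-\nu z_i\in z_iQ[[z_i]]\qquad\text{for all }i .
\]
Glue the trivial deformations $C^\circ_Q[\ep]$ and $\pi^{-1}(U_Q)[\ep]$ along their overlap, identifying a function $a$ on the second with $a+\ep\,\nu a$ on the first. The gluing is $G$--equivariant, so the result is a pointed $G$--cover $C'$ over $Q[\ep]$. Using the second chart, give it the special coordinates $t_i(1+\ep b_i/(N_iz_i))$, whose $N_i$th powers are $z_i+\ep b_i$.

The morphism $C'\to C$ provided by $(*)$ has the form $a\mapsto a+\ep\,\xi a$ on the first chart and $a\mapsto a+\ep\,\eta a$ on the second. Here $\xi$ and $\eta$ are $G$--invariant derivations sending $R$ to $Q$, so $\xi\in\T_Q$. On the overlap $\xi=\eta+\nu$. The morphism respects coordinates, so $\eta z_i=b_i$. Hence $\xi z_i=f_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
For $f=(f_i\pa_{z_i})$ in $\g\,\widehat\otimes\,R=\bigoplus_iR((z_i))\pa_{z_i}$, let $\xi_f$ be the unique element of $\T$ with $\xi_fz_i=f_i$ for all $i$. Put $\alpha(f)=\xi_f|_R$. By uniqueness, $\alpha$ is $R$--linear and compatible with \'etale maps of charts, so it is defined on the stack.

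If $f\in\g$, then $\xi_f$ is characterized by the property that it restricts to $f_i\pa_{z_i}$ on each subring $\C((z_i))\subset R((z_i))$. This property is preserved by commutators, so $[\xi_f,\xi_\phi]=\xi_{[f,\phi]}$.

The cover is pulled back from $R_0$, so $K$ acts compatibly on $R$, $A$ and $R((z_i))$. Because the coordinates are tautological, the last action restricts to the standard one on $\C((z_i))$. The same characterization therefore gives $\rho\,\xi_f\,\rho^{-1}=\xi_{\on{Ad}_\rho f}$ for $\rho\in K$. It also shows that $f\in\Lie K$ acts on $A$ by $\xi_f$.

Finally, Lemma \ref{bijection} turns \eqref{lift} into an exact sequence
\[
0\to\Vect(X^\circ_Q/Q)\to\g\,\widehat\otimes\,Q\to\Der(R,Q)\to 0,
\]
natural in $Q$. For $Q=R$ it shows that $\alpha$ is surjective. For a point $R\to Q=\C$, it shows that $\g$ maps onto the tangent space with kernel $\Vect(X^\circ)$.
\end{proof}

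\begin{remark} \label{etale}
The quotient $C'/G$ is the deformation that the same gluing produces for the trivial group. So the forgetful map $\MG\to\mathfrak{M}_{g,n}$ induces the identity of $\g/(\Vect(X^\circ)+\Lie K)$ on tangent spaces. We recover the known fact that this map is \'etale.
\end{remark}

\section{Sheaves of conformal blocks} \label{Sheaves}

A \emph{Picard algebroid} on a smooth variety $S$ is an extension of Lie algebroids
\[
0\to\OO_S\to\mc{A}\to T_S\to 0
\]
in which $1\in\OO_S$ is central. Its enveloping algebra, with this element identified with the unit, is a sheaf of twisted differential operators. A module over that sheaf is the same as an $\OO_S$--module with an action of $\mc{A}$ in which $1$ acts as the identity \cite[\S 2.1]{BB}. On a smooth Deligne--Mumford stack these notions are defined on \'etale charts.

\begin{theorem} \label{main}
For each $c\in\C$ there is a sheaf $\mc{D}_c$ of twisted differential operators on $\MG$, untwisted if $c=0$, with the following property. Let $V$ be a conformal vertex algebra of central charge $c$ with an action of $G$, and let $M_i$ be an admissible $m_i$--twisted module for each $i$. Then there is a quasi-coherent $\mc{D}_c$--module $\mc{H}^G_V(\MM)$, functorial in $\MM$, whose fiber at $(C,X,\bp,\bq)$ is $\mc{H}^G_V(C,X,\bp,\bq,\MM)$.
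\end{theorem}

\begin{proof}
Consider any small cover over a smooth affine variety $\Spec R$, and choose special coordinates.

\smallskip
\noindent\emph{The operators.} For $\xi\in\T$, the operators $D^{t_i}_\xi$ act on the tensor product $F$ by the Leibniz rule. Explicitly,
\begin{equation} \label{defD}
D_\xi=\theta-\sum_iL^{(i)}(\xi z_i)\quad\text{on }F\cong R\otimes M_1\otimes\cdots\otimes M_n,
\end{equation}
where the superscript indicates the factor. The operator $\Lie_\xi$ commutes with $G$ and with Laurent expansion, because $\xi$ does. So it preserves $E$, and Proposition \ref{key} gives
\begin{equation} \label{global}
[D_\xi,\Y(s)]=\Y(\Lie_\xi s),\qquad s\in E .
\end{equation}
Hence $D_\xi$ preserves $\Y(E)F$ and acts on $H$.

These operators obey three rules.
\begin{enumerate}
\item[(a)] By \eqref{vir}, $[D_\xi,D_\eta]=D_{[\xi,\eta]}+\frac{c}{12}\sum_i\Res\,(\xi z_i)'''(\eta z_i)$.
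\item[(b)] By Corollary \ref{change}, a change of special coordinates changes $D_\xi$ by an element of $R$.
\item[(c)] Let $e\in\Gamma(X^\circ,\mc{W}\otimes\Omega)$ have symbol $\nu$. Since $G$ fixes $\vac$ and $\omega$, it defines an element of $E$. Its expansion at $p_i$ has the form $[\nu(z_i)\,\omega+b_i\vac]_{z_i}\,dz_i$, so
\[
\Y(e)=-D_\nu+\sum_i\Res b_i .
\]
\end{enumerate}
The scalars in these rules are computed on $X$, from $c$ and the coordinates $z_i$. They do not otherwise depend on $V$, $G$ or $\MM$.

\smallskip
\noindent\emph{The algebroid.} Apply the above to the trivial cover of $X$, with trivial group, coordinates $z_i$, and $V=M_i=\Vir_c$. Mark this case by a superscript $0$.

We claim that the operator $D^0_\xi+r$ determines $\xi\in\T$ and $r\in R$. Suppose it is zero. Commuting it with $R$ gives $\theta=0$, so $\sum_iL^{(i)}(\xi z_i)=r$. On $\Vir_c$ the operator $L_0$ is not a scalar, and so $L_k\neq 0$ for all $k$, because $[L_k,L_{-k}]-2kL_0$ is a scalar. The operators $L^{(i)}_k$ with $k\neq0$ have distinct nonzero degrees for the $\Z^n$--grading of $\Vir_c^{\otimes n}$, while $1,L^{(1)}_0,\dots,L^{(n)}_0$ are linearly independent. Thus $r=0$ and all $\xi z_i=0$. The fibers of $X$ are connected, so the vertical field $\xi$ is zero.

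Now put
\[
\wt\T=\{D^0_\xi+r:\ \xi\in\T,\ r\in R\},\qquad
I=\Y^0\big(\Gamma(X^\circ,\mc{W}\otimes\Omega)\big).
\]
By the claim, (a) and (b), $\wt\T$ is a Lie algebroid of operators, independent of the coordinates, which is an extension of $\T$ by $R$. By (c), $I$ is an $R$--submodule of $\wt\T$. By \eqref{global} it is an ideal, since $\Lie_\xi$ preserves $\mc{W}\otimes\Omega$.

The projection $\wt\T\to\T$ maps $I$ isomorphically onto $\Vect(X^\circ/R)$. Indeed, every vertical field is a symbol, because \eqref{symbol} remains exact on sections over the affine scheme $X^\circ$. And a section $e$ with zero symbol is a one-form on $X^\circ$, so $\Y^0(e)=\sum_i\Res_{p_i}e=0$ by the residue theorem. In view of \eqref{lift}, the quotient $\mc{A}=\wt\T/I$ is therefore a Picard algebroid:
\[
0\to R\to\mc{A}\to\Der(R)\to 0 .
\]

\smallskip
\noindent\emph{The action.} Return to general $V$, $G$ and $\MM$, and let $D^0_\xi+r$ act on $F$ by $D_\xi+r$. The scalars in (a), (b) and (c) are the same for $F^0$ and for $F$. Hence this is a Lie algebroid action, it does not depend on the coordinates, and $\Y^0(e)$ acts by $\Y(e)$. The action passes to $H$, where $\Y(e)$ is zero. Thus $H$ is an $\mc{A}$--module.

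If $c=0$, the scalars in (a) and (b) vanish. Moreover, a vertical field $\nu$ then has the global lift $e=\nu(x)[\omega]_x\,dx$, which is independent of the coordinate $x$ and has all $b_i=0$. So $D^0_\nu\in I$, and $\theta\mapsto D^0_\xi \bmod I$ is a canonical splitting of the Lie algebroid $\mc{A}$.

\smallskip
\noindent\emph{Descent.} The algebroid $\mc{A}$ and its module $H$ depend on no choices, so isomorphisms of covers act on them. They commute with \'etale base change, because $\T$, $F$, $E$ and $\Gamma(X^\circ,\mc{W}\otimes\Omega)$ do and formula \eqref{defD} is unchanged. Letting $\Spec R$ run over the small \'etale charts of $\MG$, we obtain $\mc{D}_c$ and $\mc{H}^G_V(\MM)$. The fibers were identified in Section \ref{Coinvariants}. Homomorphisms of twisted modules commute with \eqref{defY} and \eqref{defD}, which gives functoriality.
\end{proof}

A local $\OO$--linear section of $\mc{A}\to T$ defines a connection on $\mc{H}^G_V(\MM)$ with scalar curvature. This is the projectively flat orbifold Knizhnik--Zamolodchikov (KZ) connection.

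\begin{remark} \label{pullback}
The construction is compatible with every base change $R\to R'$. Let $\xi'$ be a projectable vector field on $X^\circ_{R'}$, with $\xi'|_{R'}=\theta'$. It amounts to the pair consisting of $\theta'$ and $\xi'|_A\in\T_{R'}$, which must agree on $R$. Since $R$ is smooth, \eqref{lift} shows that $\T_{R'}=R'\otimes_R\T$. Writing $\xi'|_A=\sum_jr_j\xi_j$, we get from \eqref{defD}
\[
D_{\xi'}(r\otimes m)=\theta'(r)\otimes m+\sum_jrr_j\otimes D_{\xi_j}m,\qquad r\in R',\ m\in F .
\]
This is the formula that defines the inverse image of a module over a Lie algebroid. The submodules $I$ and $\Y(E)F$ generate their counterparts over $R'$. So for a cover over any smooth base, $\mc{A}$ and $H$ are the inverse images of the objects on the stack.
\end{remark}

\begin{remark}
On $\MGhat$, with its tautological coordinates, we have $D_{\xi_f}=\alpha(f)-\sum_iL^{(i)}(f_i)$. This is the diagonal action of $f\in\g$ on $\OO\otimes M_1\otimes\cdots\otimes M_n$ from which localization starts. Our connection is therefore the one constructed in \cite{Sz}.
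\end{remark}

\section{The KZ connection over a fixed base curve} \label{Fixed}

Fix a curve $X_0$, and consider a cover over a smooth base $S=\Spec R$ with $X=X_0\times S$. Let $x_i$ be an \'etale coordinate on an open subset of $X_0$ containing the image of $p_i$, and put $w_i=x_i\circ p_i\in R$. Locally in the \'etale topology of $S$, such $x_i$ exist and we may choose special coordinates $t_i=(x_i-w_i)^{1/N_i}$.

\begin{theorem}
The algebroid $\mc{A}$ on $S$ is canonically split, and the resulting connection on $H$ lifts to a flat connection $\nabla$ on $F$. In the trivialization given by the $t_i$,
\[
\nabla_\theta=\theta+\sum_i\theta(w_i)\,L^{(i)}_{-1}.
\]
\end{theorem}

\begin{proof}
Lift $\theta$ to the vector field $\xi$ on $X_0\times S$ that kills the functions on $X_0$, and put $\nabla_\theta=D_\xi$. The lift is $R$--linear, preserves brackets and has no poles. The scalars in rules (a) and (b) therefore vanish, the latter by Corollary \ref{change}(2). So $\nabla$ is flat and independent of the coordinates, and $\theta\mapsto D^0_\xi$ splits $\mc{A}$. Finally, $\xi z_i=\xi(x_i-w_i)=-\theta(w_i)$ and $L(1)=L_{-1}$, so \eqref{defD} is the stated formula.
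\end{proof}

Suppose that $S$ is an \'etale chart of the stack of pointed $G$--covers of $X_0$. By Remark \ref{etale}, the $w_i$ are \'etale coordinates on $S$. By Remark \ref{pullback}, $\nabla$ lifts the restriction of the orbifold KZ connection. We obtain
\[
\nabla_{\pa_{w_i}}=\pa_{w_i}+L^{(i)}_{-1},
\]
which is \cite[Theorem 8.1]{Sz}.

\begin{thebibliography}{ADKP}

\bibitem[ADKP]{ADKP} E. Arbarello, C. De Concini, V. Kac, C. Procesi, \emph{Moduli spaces of curves and representation theory}, Comm. Math. Phys. \textbf{117} (1988), 1--36.

\bibitem[BB]{BB} A. Beilinson, J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. \textbf{16}, Part 1, AMS, 1993, 1--50.

\bibitem[BFM]{BFM} A. Beilinson, B. Feigin, B. Mazur, \emph{Notes on conformal field theory}, unpublished manuscript, 1991.

\bibitem[BK]{BK} B. Bakalov, A. Kirillov Jr., \emph{Lectures on tensor categories and modular functors}, University Lecture Series \textbf{21}, AMS, 2001.

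\bibitem[BS]{BS} A. Beilinson, V. Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. \textbf{118} (1988), 651--701.

\bibitem[D]{D} C. Damiolini, \emph{Conformal blocks attached to twisted groups}, arXiv:1707.04448.

\bibitem[DGT]{DGT} C. Damiolini, A. Gibney, N. Tarasca, \emph{Conformal blocks from vertex algebras and their connections on $\overline{\mathcal{M}}_{g,n}$}, arXiv:1901.06981.

\bibitem[DM]{DM} T. Deshpande, S. Mukhopadhyay, \emph{Crossed modular categories and the Verlinde formula for twisted conformal blocks}, arXiv:1909.10799.

\bibitem[FB]{FB} E. Frenkel, D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, second edition, Mathematical Surveys and Monographs \textbf{88}, AMS, 2004.

\bibitem[FS]{FS} E. Frenkel, M. Szczesny, \emph{Twisted modules over vertex algebras on algebraic curves}, Adv. Math. \textbf{187} (2004), 195--227; arXiv:math/0112211.

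\bibitem[G1]{G1} B. Gui, \emph{Conformal blocks: vector bundle structures, sewing, and factorization}, notes from 2020, arXiv:2605.17020.

\bibitem[G2]{G2} B. Gui, \emph{Lectures on vertex operator algebras and conformal blocks}, arXiv:2305.03822.

\bibitem[GZ]{GZ} B. Gui, H. Zhang, \emph{Analytic conformal blocks of $C_2$-cofinite vertex operator algebras II: convergence of sewing and higher genus pseudo-$q$-traces}, arXiv:2411.07707.

\bibitem[H]{H} Y.-Z. Huang, \emph{Two-dimensional conformal geometry and vertex operator algebras}, Progress in Mathematics \textbf{148}, Birkh\"auser, 1997.

\bibitem[HK]{HK} J. Hong, S. Kumar, \emph{Conformal blocks for Galois covers of algebraic curves}, arXiv:1807.00118.

\bibitem[JKK]{JKK} T. Jarvis, R. Kaufmann, T. Kimura, \emph{Pointed admissible $G$-covers and $G$-equivariant cohomological field theories}, Compositio Math. \textbf{141} (2005), 926--978.

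\bibitem[Kon]{Kon} M. Kontsevich, \emph{The Virasoro algebra and Teichm\"uller spaces}, Funct. Anal. Appl. \textbf{21} (1987), 156--157.

\bibitem[Lo]{Lo} E. Looijenga, \emph{From WZW models to modular functors}, arXiv:1009.2245.

\bibitem[Sz]{Sz} M. Szczesny, \emph{Orbifold conformal blocks and the stack of pointed $G$-covers}, arXiv:math/0408123.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19}, Academic Press, 1989, 459--566.

\end{thebibliography}
\end{document}
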